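\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\si}{{\mathcal S}}
\newcommand{\tr}{\odot}
\newcommand{\m}{{\bf m}}
\newcommand{\Sub}{{\rm Sub}}
\newcommand{\Part}{{\rm Part}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Cohomology of symmetric groups through finite coverings]{The mod-two cohomology of symmetric groups through finite coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Giusti--Salvatore--Sinha presentation of the mod-two cohomology of symmetric groups as a Hopf ring. The generators are transfers of Euler classes, and the presentation follows from a calculation of the primitive classes alone. The proof uses no Dyer--Lashof operations, no stable homotopy theory, and no prior knowledge of the homology of symmetric groups.
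\end{abstract}

\maketitle

\section{Introduction}

We give a direct proof of the theorem of Giusti, Salvatore and Sinha \cite{GSS12} which describes
$$H = \bigoplus_{N \geq 0} H^{*}(B\si_{N}; \F_{2})$$
by generators and relations. The same argument establishes their additive basis. Coefficients are in $\F_{2}$ throughout. We say that classes on $B\si_{N}$ have \emph{weight} $N$, and write $1_{N}$ for the unit class of that weight.

\begin{definition}
By a Hopf ring we mean a cocommutative coalgebra $(R, \Delta, \varepsilon)$ over $\F_{2}$ with two associative, commutative products $\tr$ and $\cdot$, both maps of coalgebras, such that $(R, \tr, \Delta)$ is a Hopf algebra and
$$x \cdot (y \tr z) = \sum (x' \cdot y) \tr (x'' \cdot z), \qquad \text{where } \Delta x = \sum x' \otimes x''.$$
We do not require a unit for $\cdot$, since the direct sum $H$ has one only in each weight.
\end{definition}

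Strickland and Turner \cite{StTu97} showed that $H$ is a Hopf ring. The coproduct is restriction to the subgroups $\si_{i} \times \si_{j} \subset \si_{i+j}$, the product $\tr$ is transfer from these subgroups, and $\cdot$ is cup product.

\begin{theorem}[{\cite[Theorem 1.2]{GSS12}}]\label{T:main}
The Hopf ring $H$ is generated by classes $\gamma_{\ell,n} \in H^{n(2^{\ell}-1)}(B\si_{n2^{\ell}})$ for $\ell, n \geq 0$, where $\gamma_{0,n} = 1_{n}$, which satisfy the following relations.
\begin{itemize}
\item[(R1)] $\Delta \gamma_{\ell,n} = \sum_{i+j=n} \gamma_{\ell,i} \otimes \gamma_{\ell,j}$.
\item[(R2)] $\gamma_{\ell,i} \tr \gamma_{\ell,j} = \binom{i+j}{i} \gamma_{\ell,i+j}$.
\item[(R3)] Generators of different weights have cup product zero, $1_{n2^{\ell}} \cdot \gamma_{\ell,n} = \gamma_{\ell,n}$, and $\gamma_{\ell,0} = 1_{0}$ is the unit for $\tr$.
\end{itemize}
These relations are complete: any family satisfying them in a Hopf ring $R$ is the image of $\{\gamma_{\ell,n}\}$ under a unique map of Hopf rings $H \to R$. The antipode of $H$ is the identity. In each positive weight, the generators with $\ell \geq 1$ are algebraically independent under cup product.
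\end{theorem}

The proof has three steps. We first regard $H$ as the characteristic classes of finite coverings and define $\gamma_{\ell,n}$ as the transfer of an Euler class. Relation (R1) then holds because a certain bundle has a nowhere-zero section, and (R2) is a formal consequence. Next we find the primitives of $H$. They are detected on a single elementary abelian subgroup in each weight $2^{k}$, where they form the ideal of the top Dickson invariant. Finally, knowing the primitives gives both the linear independence of a set of monomials in the $\gamma_{\ell,n}$ and a matching upper bound on the size of $H$.

From topology we assume only textbook material: the K\"unneth theorem, the cohomology of $\R P^{\infty}$, transfers, Euler classes, and the Gysin sequence of a double covering. From algebra we use elementary Galois theory and a standard fact on systems of parameters, stated before Lemma~\ref{L:dickson}. We prove everything else, including the Hopf ring axioms and the results of Quillen and Dickson which we need.

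The proof in \cite{GSS12} proceeds by dualizing homology, and it rests on three substantial results. They are Nakaoka's calculation \cite{Naka61} as expressed through Dyer--Lashof operations, Madsen's determination of the dual of the Dyer--Lashof algebra \cite[Theorem I.3.7]{CLM76}, and the description of the transfer through extended powers of spectra \cite{BMMS86}. The later treatments we know also start from homology. Giusti and Sinha \cite{GiSi12} give Fox--Neuwirth cochain representatives, with a calculation independent of homology for $\si_{4}$. Guerra, Salvatore and Sinha \cite{GuSS24} recast the theorem in terms of divided powers and generalize it to extended powers, by pairing with the known homology basis. Here none of the three results is needed, and Nakaoka's theorem that the homology is a polynomial ring comes out as a corollary.

What we contribute is the route, and its ingredients have earlier sources. Our definition of $\gamma_{\ell,n}$ rephrases the Thom class description in \cite[Section 4]{GSS12}, where the coproduct of those Thom classes is computed by transversality. The basis of gathered monomials is from \cite[Section 6]{GSS12}. Detection on wreath products by localization is due to Quillen \cite{Quil71}, and the study of symmetric groups through detection and Dickson invariants is classical \cite{Mui75, MaMi79}. In Morava $E$-theory, Strickland \cite{Stri98} showed that the primitives are generated by an Euler class, which parallels our Theorem~\ref{T:prim}. The last step is a standard argument with sequences of divided powers, using the duality between primitives and indecomposables \cite{MiMo65}. For a recent general study of exponential classes, meaning those with a coproduct as in (R1), see \cite{MRS26}.

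\tableofcontents

\section{Products and coproduct through finite coverings}

Let $E \to B$ be a finite covering of a CW complex, and let $x \in H$. Over a component of $B$ on which $E$ has $N$ sheets, pull back the weight $N$ part of $x$ along the classifying map. This defines a class $x(E) \in H^{*}(B)$. Every characteristic class of $N$-sheeted coverings arises in this way from a unique class on $B\si_{N}$. For two coverings of the same base we set $(x \otimes y)(E', E'') = x(E')\, y(E'')$, and similarly for more factors. By the K\"unneth theorem, elements of tensor powers of $H$ are determined by such values.

We write $\pi_{!}$ for the transfer of a finite covering $\pi$. It is natural under pullback, additive over components of the total space, and compatible with composition. It satisfies the projection formula $\pi_{!}(\pi^{*}u \cdot v) = u \cdot \pi_{!}v$, and $\pi_{!}1$ is the number of sheets. It follows that for a fiber product of two coverings of $B$,
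\begin{equation}\label{E:fiber}
(\pi' \times_{B} \pi'')_{!}(u' u'') = \pi'_{!}(u') \, \pi''_{!}(u'').
\end{equation}

\begin{definition}
Let $\pi : \Sub(E) \to B$ be the covering whose fiber over $b$ is the set of subsets of $E_{b}$. Then $\pi^{*}E = A \sqcup A^{c}$, where $A$ is the tautological subset. Define
\begin{align*}
(x \cdot y)(E) &= x(E)\, y(E), \\
(\Delta x)(E', E'') &= x(E' \sqcup E''), \\
(x \tr y)(E) &= \pi_{!}\big( x(A)\, y(A^{c}) \big),
\end{align*}
and let $\varepsilon$ be the projection to weight zero.
\end{definition}

For the tautological $N$-sheeted covering of $B\si_{N}$, the components of $\Sub(E)$ are the spaces $B(\si_{i} \times \si_{N-i})$. So these are the operations described in the introduction.

\begin{proposition}[\cite{StTu97}]\label{P:hopf}
These operations make $H$ a Hopf ring. The unit for $\tr$ is $1_{0}$, and $1_{i} \tr 1_{j} = \binom{i+j}{i} 1_{i+j}$.
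\end{proposition}

\begin{proof}
The axioms which involve only $\Delta$, $\varepsilon$ and $\cdot$ can be read off from the definition. Taking complements shows that $\tr$ is commutative. It is associative because both bracketings of a triple product give the transfer of the same class from the covering of ordered decompositions of $E_{b}$ into three subsets. It is a map of coalgebras by (\ref{E:fiber}), since
$$\Sub(E' \sqcup E'') = \Sub(E') \times_{B} \Sub(E'').$$
Distributivity is the projection formula
$$x(E) \cdot \pi_{!}\big( y(A) z(A^{c}) \big) = \pi_{!}\big( x(A \sqcup A^{c})\, y(A) z(A^{c}) \big).$$
The statements about unit classes follow by counting subsets. Finally, $(H, \tr, \Delta)$ is a connected bialgebra when graded by weight, so it has an antipode.
\end{proof}

\section{Definition of the generators}

Let $e(\xi)$ denote the mod-two Euler class, or top Stiefel--Whitney class, of a real vector bundle. It takes direct sums to products, and it vanishes if $\xi$ has a nowhere-zero section.

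\begin{definition}\label{D:gamma}
Let $\pi : \Part_{\ell}(E) \to B$ be the covering whose fiber over $b$ is the set of unordered partitions of $E_{b}$ into parts of size $2^{\ell}$. Let $\xi$ be the vector bundle over $\Part_{\ell}(E)$ whose fiber at a partition consists of the functions $E_{b} \to \R$ which sum to zero on each part. Set
$$\gamma_{\ell}(E) = \pi_{!}\, e(\xi).$$
Let $\gamma_{\ell,n}$ be this characteristic class for coverings with $n2^{\ell}$ sheets.
\end{definition}

For such coverings $\xi$ has rank $n(2^{\ell}-1)$, which is the required degree. If the number of sheets is not a multiple of $2^{\ell}$ there are no partitions, so $\gamma_{\ell}(E) = 0$. If $\ell = 0$ or $n = 0$ there is one partition and $\xi$ has rank zero, so $\gamma_{0,n} = 1_{n}$ and $\gamma_{\ell,0} = 1_{0}$. Thus (R3) holds.

\begin{proposition}\label{P:coprod}
We have $\gamma_{\ell}(E' \sqcup E'') = \gamma_{\ell}(E')\, \gamma_{\ell}(E'')$. Hence {\rm (R1)} holds.
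\end{proposition}

\begin{proof}
The partitions in which each part lies within $E'$ or within $E''$ form a union of components of $\Part_{\ell}(E' \sqcup E'')$, namely $\Part_{\ell}(E') \times_{B} \Part_{\ell}(E'')$. There $\xi = \xi' \oplus \xi''$, so by (\ref{E:fiber}) these components contribute $\gamma_{\ell}(E') \gamma_{\ell}(E'')$.

On the other components some part meets both $E'$ and $E''$. Take the indicator function of $E'$ and subtract its average on each part. The result is a nowhere-zero section of $\xi$, so these components contribute zero.
\end{proof}

We now name the monomials which will form a basis, using the terminology of \cite{GSS12}.

\begin{definition}
A \emph{profile} of length $k \geq 1$ is a sequence $p = (a_{1}, \ldots, a_{k})$ of non-negative integers with $a_{k} > 0$. Its \emph{blocks} are the cup products
$$b_{p,n} = \prod_{\ell=1}^{k} (\gamma_{\ell,\, n2^{k-\ell}})^{a_{\ell}}, \qquad n \geq 0.$$
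We also allow the empty profile, of length $k=0$, with blocks $b_{\emptyset,n} = 1_{n}$. For a finitely supported function $\m$ from profiles to non-negative integers, the associated \emph{gathered monomial} is
$$b_{\m} = \bigodot_{p} b_{p, \m(p)}.$$
\end{definition}

The block $b_{p,1}$ has weight $2^{k}$. The weight and degree of $b_{p,n}$ are $n$ times those of $b_{p,1}$, and $b_{p,0} = 1_{0}$.

\begin{lemma}\label{L:blocks}
Suppose that elements $\gamma_{\ell,n}$ of a Hopf ring satisfy {\rm (R1)}, {\rm (R3)} and the case $\ell = 0$ of {\rm (R2)}. Then
\begin{align}
\Delta b_{\m} &= \sum_{\m' + \m'' = \m} b_{\m'} \otimes b_{\m''}, \label{E:coprod} \\
b_{p,i} \tr b_{p,j} &= \binom{i+j}{i} b_{p,i+j}. \label{E:gather}
\end{align}
\end{lemma}

\begin{proof}
Let $p$ have length $k$. Expand $\Delta b_{p,n}$ as the cup product of the coproducts of its factors. By (R3), a term vanishes unless all of its left-hand factors have the same weight. Since $\gamma_{k,n}$ is a factor of $b_{p,n}$, that weight is $i2^{k}$ for some $i$, and each $i$ from $0$ to $n$ occurs exactly once. So $\Delta b_{p,n} = \sum_{i+j=n} b_{p,i} \otimes b_{p,j}$. Taking $\tr$-products gives (\ref{E:coprod}).

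Distributivity and (R3) now give
$$b_{p,i} \tr b_{p,j} = b_{p,i+j} \cdot (1_{i2^{k}} \tr 1_{j2^{k}}) = \binom{(i+j)2^{k}}{i2^{k}} b_{p,i+j},$$
and this coefficient equals $\binom{i+j}{i}$ modulo two.
\end{proof}

The lemma applies to $H$ by Propositions~\ref{P:hopf} and \ref{P:coprod}. For the profile $(0, \ldots, 0, 1)$ of length $\ell$, Equation~(\ref{E:gather}) is (R2). We have thus verified all of the relations.

\section{Primitive classes and Dickson invariants}

A class $x$ is primitive if $\Delta x = x \otimes 1_{0} + 1_{0} \otimes x$. In weight $N > 0$ this says that $x$ restricts to zero on each $\si_{i} \times \si_{N-i}$ with $0 < i < N$, or equivalently on every intransitive subgroup of $\si_{N}$. The blocks $b_{p,1}$ are primitive by (\ref{E:coprod}).

\begin{theorem}\label{T:prim}
The blocks $b_{p,1}$ form a basis for the primitives of $H$.
\end{theorem}

We prove this by restriction to the group $V_{k} = \F_{2}^{k}$, which embeds in $\si_{2^{k}}$ through its action on itself by translation. We first show that no primitive class is lost in doing so.

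\begin{lemma}[Quillen \cite{Quil71}]\label{L:wreath}
Let $X$ be a CW complex with finite skeleta, and let $Y = S^{\infty} \times_{\si_{2}} X^{2}$. If $x \in H^{d}(Y)$ vanishes on the double cover $\pi : S^{\infty} \times X^{2} \to Y$ and on the diagonal $\R P^{\infty} \times X \subset Y$, then $x = 0$.
\end{lemma}

\begin{proof}
Replacing $X$ by its $d$-skeleton does not change the $d$-skeleton of $Y$. So we may assume that $X$ is finite, and then by homotopy invariance that it is a finite simplicial complex. Since $\si_{2}$ acts freely on $X^{2}$ away from the diagonal, $H^{*}(Y, \R P^{\infty} \times X) \cong H^{*}(X^{2}/\si_{2}, X)$ vanishes in high degrees. Let $t \in H^{1}(Y)$ be the class of the double cover. As $x$ comes from this relative cohomology, $t^{j} x = 0$ for large $j$.

Suppose that $x \neq 0$. Replacing $x$ by the last nonzero class $t^{j}x$, we may assume that $tx = 0$ as well as $\pi^{*}x = 0$. By the Gysin sequence, $x = \pi_{!}y$ for some $y \in H^{*}(X) \otimes H^{*}(X)$. If $\sigma$ exchanges the factors, then $y + \sigma y = \pi^{*}\pi_{!}y = 0$. So $y$ is a sum of tensors of the forms $a \otimes b + b \otimes a$ and $a \otimes a$, with $a$ and $b$ homogeneous. Both forms lie in the image of $\pi^{*}$. The first is $\pi^{*}\pi_{!}(a \otimes b)$. For the second, if $\alpha$ is a cellular cocycle representing $a$, then the invariant cocycle $1 \times \alpha \times \alpha$ descends to $Y$; this is Steenrod's external square. Hence $y = \pi^{*}u$ for some $u$, and $x = \pi_{!}\pi^{*}u = 2u = 0$, a contradiction.
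\end{proof}

\begin{lemma}\label{L:detect}
Let $x$ be primitive of weight $N > 0$. If $N$ is not a power of two, or if $N = 2^{k}$ and $x$ vanishes on $V_{k}$, then $x = 0$.
\end{lemma}

\begin{proof}
Restriction to a subgroup of odd index is injective. If $N$ is not a power of two then $\binom{N}{i}$ is odd for some $0 < i < N$. Since $x$ vanishes on $\si_{i} \times \si_{N-i}$, it is zero.

For $N = 2^{k}$ we use induction on $k$, the case $k = 0$ being trivial. Write $N = 2M$. The wreath product $\si_{M} \wr \si_{2}$ has odd index $\binom{2M-1}{M-1}$ in $\si_{N}$, and its classifying space is the space $Y$ of Lemma~\ref{L:wreath} for $X = B\si_{M}$. We know that $x$ vanishes on $\si_{M} \times \si_{M}$. It remains to show that it vanishes on the diagonal subgroup $\si_{2} \times \si_{M}$, which acts on the set $V_{k} = \F_{2} \times V_{k-1}$ by the product action.

Write the restriction of $x$ to this subgroup as $\sum_{i} t^{i} \otimes x_{i}$, where $H^{*}(B\si_{2}) = \F_{2}[t]$. If $G \subset \si_{M}$ is intransitive then so is $\si_{2} \times G$, so each $x_{i}$ is primitive. Since $\si_{2} \times V_{k-1} = V_{k}$, each $x_{i}$ vanishes on $V_{k-1}$. By induction every $x_{i}$ is zero.
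\end{proof}

Now fix $k \geq 1$ and write $V = V_{k}$. The cohomology of $BV$ is the polynomial ring $\F_{2}[V]$, whose degree-one part is the space $V^{*}$ of linear forms. Let $\rho : H^{*}(B\si_{2^{k}}) \to \F_{2}[V]$ be restriction. Its image is invariant under $GL(V)$, because linear automorphisms of $V$ are induced by conjugation in $\si_{2^{k}}$. For $1 \leq \ell \leq k$ set $d_{\ell} = \rho(\gamma_{\ell, 2^{k-\ell}})$.

\begin{lemma}\label{L:restrict}
With $U$ ranging over the $\ell$-dimensional subspaces of $V$,
$$d_{\ell} = \sum_{U} \; \prod_{\lambda \in V^{*},\ \lambda|_{U} \neq 0} \lambda.$$
In particular, $d_{k}$ is the product of all nonzero linear forms.
\end{lemma}

\begin{proof}
Apply Definition~\ref{D:gamma} over $BV$. The covering of partitions has one component $BW$ for each orbit of partitions of the set $V$, where $W$ is the stabilizer. If $W \neq V$ the transfer from $BW$ is zero, since restriction to $W$ is surjective and $\pi_{!}\pi^{*}$ is multiplication by the even number $[V:W]$.

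So only translation-invariant partitions contribute. These are the partitions into cosets of a subspace $U$ of dimension $\ell$. The functions which sum to zero on each coset of $U$ have a basis consisting of the characters $(-1)^{\lambda}$ with $\lambda|_{U} \neq 0$. Thus $\xi$ is a sum of line bundles whose Euler classes are these $\lambda$.
\end{proof}

This is the Stong--Tamagawa formula for the Dickson invariants \cite[Section 8.1]{Smit95}. We can see directly from it that the $d_{\ell}$ generate all invariants, by the usual count of degrees. We use the following standard fact on homogeneous systems of parameters (see for example \cite{Smit95}). Suppose that $k$ homogeneous polynomials of positive degree in $k$ variables have no common zero other than the origin over the algebraic closure of the ground field. Then they are algebraically independent, and the polynomial ring is a free module over the subalgebra they generate, of rank the product of their degrees.

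\begin{lemma}[Dickson \cite{Dick11}]\label{L:dickson}
The classes $d_{1}, \ldots, d_{k}$ are algebraically independent and generate $\F_{2}[V]^{GL(V)}$.
\end{lemma}

\begin{proof}
Let $v \in V \otimes \overline{\F}_{2}$ be nonzero. The forms $\lambda \in V^{*}$ with $\lambda(v) = 0$ make up the annihilator of a nonzero subspace $U_{0} \subset V$, say of dimension $\ell$. The summand of $d_{\ell}$ indexed by $U$ is nonzero at $v$ exactly when every form vanishing on $U_{0}$ vanishes on $U$, that is, when $U = U_{0}$. Hence $d_{\ell}(v) \neq 0$.

It follows that $D = \F_{2}[d_{1}, \ldots, d_{k}]$ is polynomial on the $d_{\ell}$, and that $\F_{2}[V]$ is free over $D$ of rank
$$\prod_{\ell=1}^{k} (2^{k} - 2^{k-\ell}) = |GL(V)|.$$
This rank is the degree of the extension of fraction fields, so by Galois theory the fraction field of $D$ is the whole fixed field of $GL(V)$. An invariant polynomial thus lies in the fraction field of $D$ and is integral over $D$. Since $D$ is integrally closed, it lies in $D$.
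\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:prim}]
There are no nonzero primitives in weight zero, and weight one is spanned by $b_{\emptyset,1} = 1_{1}$. By Lemma~\ref{L:detect} it remains to treat weight $2^{k}$ with $k \geq 1$, where $\rho$ is injective on primitives. The blocks $b_{p,1}$ of this weight restrict to the monomials $d_{1}^{a_{1}} \cdots d_{k}^{a_{k}}$ with $a_{k} > 0$. By Lemma~\ref{L:dickson} these form a basis for $d_{k} \cdot \F_{2}[V]^{GL(V)}$.

It therefore suffices to show that $\rho(x)$ lies in this ideal for every primitive $x$. For each nonzero $\lambda \in V^{*}$ the subgroup $\ker \lambda$ is intransitive. So $\rho(x)$ restricts to zero on it, which means that $\lambda$ divides $\rho(x)$. Hence the product $d_{k}$ of these forms divides $\rho(x)$. The quotient is invariant because $\rho(x)$ and $d_{k}$ are.
\end{proof}

\section{The presentation through an additive basis}

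The rest of the argument is formal.

\begin{theorem}\label{T:basis}
The gathered monomials $b_{\m}$ form a basis for $H$.
\end{theorem}

\begin{proof}
We prove independence by induction on weight, the case of weight zero being clear. Suppose that $\sum c_{\m} b_{\m} = 0$ in some positive weight. Apply (\ref{E:coprod}) and keep the terms in which both factors have positive weight, to get
$$\sum_{\m', \m'' \neq 0} c_{\m' + \m''} \; b_{\m'} \otimes b_{\m''} = 0.$$
These tensors are independent by induction, so $c_{\m} = 0$ whenever $\sum_{p} \m(p) \geq 2$. The remaining monomials are the $b_{p,1}$, which are independent by Theorem~\ref{T:prim}.

To see that the $b_{\m}$ span we count dimensions, which are finite in each weight and degree. The homology $H_{*} = \bigoplus_{N} H_{*}(B\si_{N})$ is a commutative algebra under the product dual to $\Delta$. Let $I$ be its ideal of positive weight. A cohomology class of positive weight is primitive exactly when it vanishes on $I^{2}$, so $I/I^{2}$ is dual to the space of primitives. By Theorem~\ref{T:prim} we can choose $x_{p} \in I$, of the same weight and degree as $b_{p,1}$, which project to a basis of $I/I^{2}$. By induction on weight they generate $H_{*}$, so the monomials $\prod_{p} x_{p}^{\m(p)}$ span it. Such a monomial has the same weight and degree as $b_{\m}$. Thus in each weight and degree the dimension of $H$ is at most the number of gathered monomials.
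\end{proof}

\begin{example}
In weight four, the gathered monomials with a single nontrivial block are the classes $\gamma_{1,2}^{a} \gamma_{2,1}^{c}$ with $a, c \geq 0$. Those with two are $\gamma_{1,1}^{i} \tr \gamma_{1,1}^{j}$ with $i > j \geq 0$, where $\gamma_{1,1}^{0} = 1_{2}$. The primitives are spanned by the classes of the first kind with $c > 0$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We have verified the relations, and the $\gamma_{\ell,n}$ generate by Theorem~\ref{T:basis}. In a fixed positive weight, distinct cup monomials in the generators with $\ell \geq 1$ are blocks with distinct profiles. They are distinct basis elements, so these generators are algebraically independent.

The map $x \mapsto \sum x' \tr x''$ is a homomorphism for $\tr$. By Lemma~\ref{L:blocks} it sends $b_{p,n}$ to $\sum_{i} \binom{n}{i} b_{p,n} = 2^{n} b_{p,n}$, which is zero for $n > 0$. So it equals $x \mapsto \varepsilon(x) 1_{0}$, which says that the antipode is the identity.

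For completeness of the relations, take a family satisfying them in a Hopf ring $R$. By Theorem~\ref{T:basis} there is a linear map $\phi : H \to R$ sending each gathered monomial to the corresponding monomial in $R$, and this is the only candidate for the required map. To show that $\phi$ respects the operations, it suffices to express each operation on gathered monomials as a sum of gathered monomials using only (R1)--(R3) and the axioms. The same expression then holds in both $H$ and $R$.

For $\Delta$ and $\tr$ this is Lemma~\ref{L:blocks}. The counit axiom and (\ref{E:coprod}) inductively force $\varepsilon(b_{\m}) = 0$ for $\m \neq 0$. By (R3), the cup product of two blocks is zero if their weights differ, and otherwise is the block obtained by adding exponents. More generally, consider the cup product of a $\tr$-product of $r$ blocks with a $\tr$-product of $s$ blocks. If, say, $s \geq 2$, write the second factor as $y \tr z$ and apply distributivity and (\ref{E:coprod}). This lowers $r+s$ in each resulting cup product. By induction we obtain a sum of $\tr$-products of blocks, which (\ref{E:gather}) turns into gathered monomials. Finally, a map of bialgebras between Hopf algebras commutes with the antipodes, so $\phi$ is a map of Hopf rings.
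\end{proof}

\section{Comparison with the homology of symmetric groups}

We close by checking that our generators are the original ones, and by recording what the proof says about homology.

\begin{proposition}
Fix $\ell$. The classes $\gamma_{\ell,n}$ form the only sequence in the groups $H^{n(2^{\ell}-1)}(B\si_{n2^{\ell}})$ which satisfies {\rm (R1)} and has $\gamma_{\ell,0} = 1_{0}$ and $\gamma_{\ell,1} \neq 0$.
\end{proposition}

\begin{proof}
By Theorem~\ref{T:prim}, a nonzero homogeneous primitive of weight $N$ has degree at least $N-1$, with equality only for the classes $\gamma_{k,1}$. This determines the term with $n = 1$. If two sequences agree below some $n \geq 2$, then by (R1) the difference of their $n$th terms is primitive. It has weight $N = n2^{\ell}$ and degree $N - n$, so it is zero.
\end{proof}

In \cite{GSS12} the class $\gamma_{\ell,n}$ is defined as the dual, in Nakaoka's monomial basis, of the $n$th power of a polynomial generator of weight $2^{\ell}$ and degree $2^{\ell}-1$. Such duals satisfy the conditions of the proposition, so they coincide with the classes of Definition~\ref{D:gamma}.

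\begin{corollary}[Nakaoka \cite{Naka61}]
The algebra $\bigoplus_{N} H_{*}(B\si_{N})$ is polynomial. It has one generator for each profile $(a_{1}, \ldots, a_{k})$, of weight $2^{k}$ and degree $\sum_{\ell} a_{\ell}(2^{k} - 2^{k-\ell})$.
\end{corollary}

\begin{proof}
The monomials in the $x_{p}$ from the proof of Theorem~\ref{T:basis} span. By that theorem, their number in each weight and degree equals the dimension, so they are independent.
\end{proof}

Setting $i_{j} = a_{k} + \cdots + a_{k-j+1}$ converts profiles into the familiar sequences $1 \leq i_{1} \leq \cdots \leq i_{k}$, and the degree above into $i_{1} + 2i_{2} + \cdots + 2^{k-1}i_{k}$.

\begin{thebibliography}{99}

\bibitem{BMMS86}
R.~R. Bruner, J.~P. May, J.~E. McClure and M.~Steinberger, \emph{$H_{\infty}$ ring spectra and their applications}, Lecture Notes in Math. 1176, Springer, 1986.

\bibitem{CLM76}
F.~R. Cohen, T.~J. Lada and J.~P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

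\bibitem{Dick11}
L.~E. Dickson, \emph{A fundamental system of invariants of the general modular linear group with a solution of the form problem}, Trans. Amer. Math. Soc. \textbf{12} (1911), 75--98.

\bibitem{GSS12}
C.~Giusti, P.~Salvatore and D.~Sinha, \emph{The mod-2 cohomology rings of symmetric groups}, J. Topol. \textbf{5} (2012), 169--198; arXiv:0909.3292.

\bibitem{GiSi12}
C.~Giusti and D.~Sinha, \emph{Fox--Neuwirth cell structures and the cohomology of symmetric groups}, Configuration spaces, CRM Series 14, Ed. Norm., Pisa, 2012, 273--298; arXiv:1110.4137.

\bibitem{GuSS24}
L.~Guerra, P.~Salvatore and D.~Sinha, \emph{Cohomology rings of extended powers and of free infinite loop spaces}, Trans. Amer. Math. Soc. (2024); arXiv:2304.06435.

\bibitem{MaMi79}
I.~Madsen and R.~J. Milgram, \emph{The classifying spaces for surgery and cobordism of manifolds}, Ann. of Math. Studies 92, Princeton Univ. Press, 1979.

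\bibitem{MRS26}
D.~Mehrle, M.~Rose and N.~Stapleton, \emph{Partition functors and universal exponential relations}, preprint, 2026; arXiv:2609.28368.

\bibitem{MiMo65}
J.~W. Milnor and J.~C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. (2) \textbf{81} (1965), 211--264.

\bibitem{Mui75}
H.~M\`ui, \emph{Modular invariant theory and cohomology algebras of symmetric groups}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{22} (1975), 319--369.

\bibitem{Naka61}
M.~Nakaoka, \emph{Homology of the infinite symmetric group}, Ann. of Math. (2) \textbf{73} (1961), 229--257.

\bibitem{Quil71}
D.~Quillen, \emph{The Adams conjecture}, Topology \textbf{10} (1971), 67--80.

\bibitem{Smit95}
L.~Smith, \emph{Polynomial invariants of finite groups}, A K Peters, 1995.

\bibitem{Stri98}
N.~P. Strickland, \emph{Morava $E$-theory of symmetric groups}, Topology \textbf{37} (1998), 757--779; arXiv:math/9801125.

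\bibitem{StTu97}
N.~P. Strickland and P.~R. Turner, \emph{Rational Morava $E$-theory and $DS^{0}$}, Topology \textbf{36} (1997), 137--151.

\end{thebibliography}

\end{document}
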